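# Correcting noisy shotgun reads: a short proof of the theorem of Motahari, Ramchandran, Tse and Ma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motahari, Ramchandran, Tse and Ma showed that, below a noise threshold, noisy reads of a random genome can be corrected almost perfectly at the read length and coverage needed for noiseless assembly. We give a short proof that uses only union bounds and the inequalities of Markov and Chebyshev. Reads that resemble a common word come from boundedly many stretches of the genome. Their sources therefore lie in a code of vanishing rate, and maximum likelihood recovers them up to few errors. It is never necessary to show that the reads are correctly aligned.

## 1. The theorem

Logarithms are natural, and "whp" means with probability tending to 1 as $G\to\infty$.

The **genome** is a circular string of $G$ independent letters with law $Q$. The alphabet $\Sigma$ is the support of $Q$ and has at most four letters. An **$\ell$-window** is a stretch of $\ell$ consecutive positions, or the word written there. Subwords are always contiguous.

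There are $N$ **reads** of length $L$, where $L/\ln G\to\bar L\in(0,\infty)$. Each read has an independent uniform starting position, and its **source** is the $L$-window starting there. Every letter of every source passes independently through a channel $\pi(c\mid a)$, and only the outputs are observed. We take the output alphabet to be finite; Remark 2 removes this restriction. We assume that the distributions $\pi(\cdot\mid a)$, $a\in\Sigma$, are distinct. Put

$$
F(c)=\sum_a Q_a\,\pi(c\mid a),\qquad
I=\min_a\sum_c \pi(c\mid a)\ln\frac{\pi(c\mid a)}{F(c)},\qquad
H_2=-\ln\sum_a Q_a^2 .
$$

For words and tuples of words, $\pi$ and $F$ denote products over all letters, and $d$ denotes total Hamming distance.

**Theorem 1.** *Suppose that $\bar L I>1$ and $NL/G\ge\ln(G/L)-1$. Then there is an algorithm that turns the reads into a list of words of length $K$, with $K/L\to1$, such that whp:*

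*(a) every listed word is within distance $\tau_GK$ of a $K$-window, where $\tau_G=O(L^{-0.3}\ln L)$;*

*(b) every position of the genome lies in a $K$-window that is itself on the list.*

Two standard facts, proved in Section 5, turn this into the main theorem of [1].

**Corollary 2** ([1, Theorem 3]). *Suppose that $\bar L>2/H_2$, that $I>H_2/2$, and that the reads cover the genome whp. Then there is an algorithm that outputs words of length $K$, with $K/L\to1$, such that whp each output is within distance $\tau_GK$ of its closest $K$-window, where $\tau_G\to0$, and these closest windows cover the genome.*

Two points about the statement in [1] need comment.

* **The noise condition.** It is printed there as $I>H_2$. This can never hold, because $F\ge Q_a\pi(\cdot\mid a)$ gives $I\le-\ln\max_aQ_a\le H_2$. The intended condition is the weaker $I>H_2/2$ used above. It gives the threshold announced in [1]: for uniform $Q$ and symmetric error rate $\delta$ it reads $2-h(\delta)-\delta\log_23>1$, with $h$ the binary entropy in bits, and this holds up to $\delta\approx19\%$.
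* **Distinctness of the $\pi(\cdot\mid a)$.** This is implicit in [1], where a letter is recovered from many noisy copies. Remark 4 shows that the corollary is false without it.

## 2. Previous work and what is new

Lander and Waterman [2] found the number of reads needed for coverage. Motahari, Bresler and Tse [3] showed that coverage suffices for noiseless assembly when $\bar L>2/H_2$. Corollary 2 is due to [1], and I know of no other proof of it. Later work treats different problems: assembly of repetitive genomes from noisy reads [4], adversarial errors [5, 6], overlap detection for two reads [7], and clustering of reads from a fixed number of sources [8].

The proof in [1] averages jointly typical groups of subwords of reads. It must show that nearly all members of such a group come from exactly the same position. This takes the method of types, three error events with separate large-deviation estimates, a data-processing argument, and two optimizations over distributions. Its first two estimates also treat distinct positions as independent, so overlapping windows need a further argument.

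The new step here is to **decode a group of reads without showing that it is aligned**. We show only that the group comes from boundedly many stretches of length $3L$, and we decode over all possible contents of those stretches. Error correction then takes two union bounds (Lemmas 3 and 4), with no types and no exponent to optimize. Overlaps and approximate repeats need no separate treatment.

The proof also gives slightly more. Theorem 1 does not assume $\bar L>2/H_2$, it covers the genome by error-free words, and its algorithm runs in polynomial time whp.

The tools are classical: the likelihood-ratio threshold test [9], the counting argument of list decoding [10], and the Bhattacharyya bound [11, Chapter 5]. From [1] I keep the ideas of examining groups of growing size and of cutting starting positions into blocks of length $o(L)$. No cited result is used without proof.

## 3. The algorithm

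Discard surplus reads, so that $N=\lceil (G/L)(\ln(G/L)-1)\rceil=O(G)$. Fix a constant $\eta>0$ and an integer constant $m$ with

$$1+\eta<\bar LI,\qquad \eta m>\bar L\ln4 .$$

Set

$$M=\lceil L^{0.3}\rceil,\qquad D=\lceil L/M\rceil,\qquad K=L+D .$$

We take $G$ large, so that $m\le M\le D$. Note that $L^M=G^{o(1)}$.

**Matching.** A read with observed word $y$ **matches** $u\in\Sigma^L$ if

$$\pi(y\mid u)\ge G^{1+\eta}F(y).$$

**Decoding.** Let $\mathcal C$ be the set of $M$-tuples of words of length $L$ that are all subwords of a single word of length $3mL$. Choosing that word and the $M$ offsets gives

$$|\mathcal C|\le4^{3mL}(3mL)^M=G^{O(1)}. \tag{1}$$

A **group** is an $M$-tuple of distinct reads. Write $Y=(y_1,\dots,y_M)$ for its observed words and $Z=(z_1,\dots,z_M)$ for its sources. Its **decoding** $\hat Z$ is an element of $\mathcal C$ that maximizes $\pi(Y\mid\cdot)$, with ties broken by any fixed rule.

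> **Algorithm.** List $x\in\Sigma^K$ if there are a group and a tuple $U=(u_1,\dots,u_M)$ of length-$L$ subwords of $x$ such that
>
> 1. $y_j$ matches $u_j$ for every $j$, and
> 2. $d(U,\hat Z)\le L\ln L$.

## 4. Proof of Theorem 1

Two reads **overlap** if their windows share a position, and are **disjoint** otherwise. Call a group **local** if it contains $m$ reads such that every read of the group overlaps one of them. Locality depends only on the starting positions.

**Lemma 3.** *Whp, every group whose reads all match subwords of one word $x\in\Sigma^K$ is local.*

*Proof.* Fix $x$ and $m$ reads. Condition on their starting positions, and suppose that the reads are pairwise disjoint. Their observed words are then independent with law $F$. Under this law $\pi(y\mid u)/F(y)$ has mean 1. By Markov's inequality, each read matches some subword of $x$ with probability at most $KG^{-1-\eta}$.

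So the probability that some $m$ pairwise disjoint reads match subwords of a common $x$ is at most

$$4^K\,(NKG^{-1-\eta})^m\le G^{\bar L\ln4-\eta m+o(1)}\to0 .$$

Outside this event, take a group as in the statement and a maximal pairwise disjoint subfamily of it. The subfamily has fewer than $m$ members, and by maximality every read of the group overlaps one of them. Enlarge it arbitrarily to $m$ members. ∎

**Lemma 4.** *Whp, every local group satisfies $d(Z,\hat Z)\le L\ln L$.*

*Proof.* A read overlaps one of $m$ given other reads with probability at most $2mL/G$. Hence the expected number of local groups is at most

$$N^M M^m\Big(\frac{2mL}{G}\Big)^{M-m}=(NM)^m\Big(\frac{2mLN}{G}\Big)^{M-m}=G^{O(1)}. \tag{2}$$

Now condition on the genome and all starting positions, and fix a local group. Extend the windows of its $m$ special reads by $L$ positions on each side, and concatenate them. The resulting word has length $3mL$ and contains every source of the group. Thus $Z\in\mathcal C$, and so $\pi(Y\mid\hat Z)\ge\pi(Y\mid Z)$.

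Let $\rho=\max_{a\ne b}\sum_c\sqrt{\pi(c\mid a)\pi(c\mid b)}$. Since the distributions $\pi(\cdot\mid a)$ are distinct, $\rho<1$. For each fixed $Z'\in\mathcal C$, Markov's inequality and the independence of the noise give

$$\Pr\big(\pi(Y\mid Z')\ge\pi(Y\mid Z)\big)\le \mathbb E\sqrt{\frac{\pi(Y\mid Z')}{\pi(Y\mid Z)}}\le\rho^{\,d(Z,Z')}.$$

So the group has $d(Z,\hat Z)>L\ln L$ with conditional probability at most $|\mathcal C|\rho^{L\ln L}$. By (1) and (2), the expected number of such local groups is at most $G^{O(1)}\rho^{L\ln L}\to0$. ∎

Call a read **good** if it matches its own source.

**Lemma 5.** *Whp, every position lies in a $K$-window that contains the windows of $M$ good reads.*

*Proof.* Condition on the genome, so that the reads are independent and identically distributed. All estimates below are uniform in the genome.

Given a source $z$, the variable $\ln(\pi(y\mid z)/F(y))$ is a sum of $L$ independent terms, each with mean at least $I$ and bounded variance. Since $\bar LI>1+\eta$, Chebyshev's inequality shows that a read is good with probability $1-O(1/L)$, wherever it starts.

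Fix a position $p$ and consider the $M+1$ disjoint blocks

$$[\,p-jD,\ p-jD+D\,),\qquad j=0,\dots,M .$$

The $K$-window starting at $p-jD$ contains every read that starts in block $j$. It also contains $p$, because $MD<L+M\le K$. Let $B$ be the number of good reads that start in the blocks. If $B\ge M^2$, then some block receives at least $M$ of them, as required.

The blocks contain at least $(1+1/M)L$ positions, and $NL/G=\ln G-O(\ln L)$. So $B$ is binomial with mean

$$\mu\ge\big(1-O(1/L)\big)\Big(1+\frac1M\Big)\frac{NL}{G}\ge\ln G+\frac{\ln G}{M}-O(\ln L).$$

A binomial variable satisfies $\mathbb E\,t^B\le e^{-(1-t)\mu}$ for $0<t<1$. Markov's inequality with $t=1/L$ gives

$$G\cdot\Pr(B<M^2)\le G\,L^{M^2}e^{-(1-1/L)\mu}\le\exp\Big(M^2\ln L-\frac{\ln G}{M}+O(\ln L)\Big).$$

This tends to 0, because $M^2=\Theta(L^{0.6})$ and $(\ln G)/M=\Theta(L^{0.7})$. A union bound over $p$ finishes the proof. ∎

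**Proof of Theorem 1.** Assume the conclusions of the three lemmas. By Lemmas 3 and 4, every group that satisfies condition 1 of the algorithm has

$$d(Z,\hat Z)\le L\ln L. \tag{3}$$

(a) Suppose $x$ is listed. Condition 2 and (3) give $d(U,Z)\le2L\ln L$, so $d(u_j,z_j)\le(2L\ln L)/M$ for some $j$. Take the $K$-window in which $z_j$ has the same offset as $u_j$ has in $x$. Its distance from $x$ is at most

$$D+\frac{2L\ln L}{M}=O(L^{0.7}\ln L).$$

(b) Given a position, let $x$ be the window provided by Lemma 5. Take its $M$ good reads as the group, and take $U=Z$. Condition 1 holds because the reads are good, and condition 2 is (3). So $x$ is listed. ∎

## 5. Proof of Corollary 2

The hypotheses give $\bar LI>1$. We need two standard facts, neither of which involves noise (see [2, 3]).

**Coverage forces $NL/G\ge\ln(G/L)-1$.** Mark the $n=\lfloor G/L\rfloor$ positions $L,2L,\dots,nL$, and let $V$ count the uncovered marks. No read contains two marks, and $(1-2L/G)^N\le(1-L/G)^{2N}$, so $\operatorname{Var}V\le\mathbb EV$. By Chebyshev's inequality, $\Pr(V=0)\le1/\mathbb EV$. Coverage whp therefore forces $\mathbb EV=n(1-L/G)^N\le2$ for large $G$. Using $-\ln(1-t)\le t/(1-t)$, we get

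$$NL/G\ge(1-L/G)\ln(n/2)=\ln(G/L)-\ln2-o(1).$$

**Whp no two $K$-windows carry the same word.** Two disjoint windows agree with probability $e^{-H_2K}$. For two distinct overlapping windows, reveal the letters from left to right. Each letter of the later window must equal a specified earlier letter, so the windows agree with probability at most $(\max_aQ_a)^K\le e^{-H_2K/2}$. Since $\bar LH_2>2$, the union bound is

$$G^2e^{-H_2K}+GKe^{-H_2K/2}\to0 .$$

By the first fact Theorem 1 applies, and part (a) gives the required accuracy. By the second, each listed window in part (b) is its own unique closest window. So the closest windows cover the genome. ∎

## 6. Remarks

These are not needed for the proof.

**1. Output length and accuracy.** Our $K$ is slightly larger than $L$. For any $K'\le K$ with $K'/L\to1$, such as $K'=L$, replace each output by all its subwords of length $K'$. The conclusions of Theorem 1 and Corollary 2 then hold for $K'$. Our $\tau_G$ is eventually smaller than the value $(\log G)^{-1/4}$ chosen in [1].

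**2. General output alphabets.** Replace probabilities by the densities $f_a=d\pi(\cdot\mid a)/dF$ and sums by integrals. Finiteness was used only for the variance bound in Lemma 5. That bound still holds: $0\le f_a\le1/Q_a$, so the second moment $\int f_a\ln^2f_a\,dF$ is finite.

**3. Running time.** For each of the $G^{O(1)}$ words $x$, find the reads that match a subword of $x$, and form groups only from these. By Lemma 3, whp all these groups are local. By (2) and Markov's inequality, whp there are $G^{O(1)}$ local groups. Each has $G^{O(1)}$ candidates for $\hat Z$ and $U$. So for a finite channel the algorithm uses polynomially many arithmetic operations whp, although the exponent is far too large for practical use.

**4. Distinctness cannot be dropped.** Let $Q=(\frac16,\frac16,\frac13,\frac13)$ and $\bar L=100$. Let the channel merge the first two letters into one symbol and report the other two exactly. Then $I=\ln3$ and $H_2=\ln3.6$, so $I>H_2/2$ and $\bar L>2/H_2$.

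By Hoeffding's inequality, every $K$-window has at least $K/4$ merged letters, except with probability at most $Ge^{-K/72}\to0$. Condition on such a merged genome and on all starting positions. The observations are now fixed, while the true values of the merged letters are independent fair coins. By Hoeffding's inequality again, the first output of any algorithm is within distance $K/16$ of some window with probability at most $Ge^{-K/32}\to0$. So the conclusion of Corollary 2 fails for every $N$.

## References

[1] A. Motahari, K. Ramchandran, D. Tse, N. Ma. Optimal DNA shotgun sequencing: Noisy reads are as good as noiseless reads. *Proc. IEEE ISIT* (2013), 1640–1644. arXiv:1304.2798.

[2] E. S. Lander, M. S. Waterman. Genomic mapping by fingerprinting random clones: a mathematical analysis. *Genomics* 2 (1988), 231–239.

[3] A. S. Motahari, G. Bresler, D. N. C. Tse. Information theory of DNA shotgun sequencing. *IEEE Trans. Inform. Theory* 59 (2013), 6273–6289.

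[4] K.-K. Lam, A. Khalak, D. Tse. Near-optimal assembly for shotgun sequencing with noisy reads. arXiv:1402.6971 (2014).

[5] I. Shomorony, T. Courtade, D. Tse. Do read errors matter for genome assembly? arXiv:1501.06194 (2015).

[6] S. Ganguly, E. Mossel, M. Z. Rácz. Sequence assembly from corrupted shotgun reads. arXiv:1601.07086 (2016).

[7] N. Luria, N. Weinberger. Optimal overlap detection of shotgun reads. arXiv:2502.13813 (2025).

[8] Y. Chachamovitz, N. Weinberger. Error exponent bounds for optimal short-read clustering. arXiv:2606.21218 (2026).

[9] C. E. Shannon. Certain results in coding theory for noisy channels. *Information and Control* 1 (1957), 6–25.

[10] P. Elias. List decoding for noisy channels. Technical Report 335, MIT Research Laboratory of Electronics (1957).

[11] R. G. Gallager. *Information Theory and Reliable Communication.* Wiley (1968).
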